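# Optimal Sorting Networks Without Computer Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bundala and Závodný proved that the optimal depth of a sorting network is 8 for 11 and 12 inputs, and 9 for 13 to 16 inputs. Their proof, like the later ones, is an exhaustive computer search. We prove both results by hand. We count the wires that can carry a rank near the median. A layer can at best halve their number, and values not yet compared with one another force it to do worse. The same arguments give the optimal depths for $n\le 10$ in a few lines.

## 1 Introduction

A sorting network sorts by a fixed schedule of comparisons, and its depth is the number of parallel steps it takes. Ajtai, Komlós and Szemerédi [1] showed that depth $O(\log n)$ suffices. In practice one uses Batcher's networks [2], whose recursion ends in networks on a few inputs. The least possible depth is known only for small $n$.

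Knuth [9] lists networks for $n\le16$, which were known to be optimal for $n\le 8$. Parberry [11] settled $n=9,10$ on a supercomputer. Bundala and Závodný [3] settled $11\le n\le16$. For $n=13$ they computed 212 candidate prefixes of two layers and refuted them with a SAT solver in 13 hours. Later work reduced the number of prefixes [4, 6], improved the encoding [5, 7], and replaced the solver by a dedicated search for $n\le12$ [10]. As far as we know, every published proof for $n\ge9$ relies on a computer.

Our proof uses no computation and no list of prefixes. It rests on two observations. First, two layers form a bipartite graph. So after two layers half of the values can still be in any order, and each other value need only be related to two of them. Second, at most $2^s$ wires can carry a given rank when $s$ layers remain, and three unordered values around that rank lower this bound. Comparing the two observations after four layers settles $n=11$ quickly. For $n=13$ we also distinguish cases by the number of comparators that act on seven particular values in layers 3 and 4.

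Several ingredients have earlier sources. Counting the wires that can carry given ranks underlies the asymptotic bounds of Yao [13] and of Kahale et al. [8], which are the closest arguments we know. The form of the last layer is from Codish et al. [5], and two-layer prefixes are described by paths and cycles in [6]. Fixing some values to be extreme is classical [9], and is the subnetwork optimisation of [3]. Plaxton and Suel [12] track sets of uncompared values. We prove everything we use from these works, and cite only the upper bounds.

## 2 Sorting Networks

A *comparator network* on $n$ channels is a sequence of $d$ layers, each a set of disjoint comparators; $d$ is its *depth*. A comparator puts the smaller of its two values on its lower-numbered channel, the *min output*, and the larger on its *max output*. A *wire at time $t$* is a channel as it stands after $t$ layers. Let $V(n)$ be the least depth of a network that sorts every input.

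We use three standard facts.

- $V$ is non-decreasing: give the last channel the value $+\infty$ and delete it.
- The first layer may be assumed maximal [11], since a comparator on two unused channels only changes the input.
- *Reflecting* a sorting network, by reversing the order of both channels and values, gives a sorting network.

### 2.1 Known Bounds on $V(n)$

The networks in [9, Section 5.3.4] give the following upper bounds.

| $n$ | 2 | 3, 4 | 5, 6 | 7, 8 | 9, 10 | 11, 12 | 13–16 |
|---|---|---|---|---|---|---|---|
| depth | 1 | 3 | 5 | 6 | 7 | 8 | 9 |

It therefore suffices to rule out depth 7 on 11 channels and depth 8 on 13 channels. Smaller depths are covered by adding empty layers.

## 3 First and Last Layers

Fix a sorting network of depth $d$ whose first layer is maximal.

### 3.1 Last Layer

A wire *carries* rank $r$ if it holds the $r$-th smallest value on some input with distinct values.

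**Lemma 1.** *The ranks carried by a wire form an interval. The ranks can be partitioned into* blocks *of one or two consecutive ranks so that, for each block $T$, exactly $|T|$ wires at time $d-1$ carry a rank in $T$.*

*Proof.* Exchanging the values $r$ and $r+1$ in a permutation changes the value on any wire by at most one. Such exchanges connect all permutations, which gives the first claim.

Suppose a comparator on channels $i<j$ in the last layer sometimes swaps. Its inputs carry only the ranks $i$ and $j$. The one on channel $i$ carries both, as a sorted input is never changed. Hence $j=i+1$, and we make $\{i,i+1\}$ a block. Every other wire at time $d-1$ carries a single rank, which forms a block by itself. ∎

For a block $T$ and $t\le d-1$, the *cone* $C_t$ is the set of wires at time $t$ that carry a rank in $T$. The *slack* is
$$\sigma_t=|T|\,2^{d-1-t}-|C_t|.$$
A comparator is a *split* if both its outputs lie in the cone.

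Suppose layer $t+1$ has $c$ splits, and $i$ wires of $C_t$ are not compared there with another wire of $C_t$. A comparator with an input in the cone has an output in the cone, so $2|C_{t+1}|-|C_t|\ge 2c+i$. That is,
$$\sigma_t\ \ge\ 2\sigma_{t+1}+2c+i.\tag{1}$$
Since $\sigma_{d-1}=0$, the slack is never negative.

### 3.2 Windows

A *window* at time $t$ is a partial order on some of the wires, together with a constant 0 or 1 for each other wire. We require that every assignment of values in $[0,1]$ respecting the order occurs, with these constants, on some input. If $k$ constants are 0, the values in a window $W$ have the ranks $k+1,\dots,k+|W|$. For odd $|W|$ the middle one is its *median*. A window has *shape* $(c_1,\dots,c_j)$ if it consists of unrelated chains of these lengths.

From a window we derive others by adding a relation, fixing a minimal wire to 0, or fixing a maximal wire to 1. When we list the wires of a derived window, omitted wires below them are 0 and omitted wires above them are 1.

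A comparator *hits* a window if it joins two incomparable wires of it. A window not hit by the next layer *survives*: each of its wires moves to a fixed output, and we keep its name. A comparator on two isolated wires turns them into a chain. In particular, a window of shape $(1,1,1,1,1)$ that is hit at most once yields one of shape $(1,1,1,2)$ with the same median.

**Lemma 2.** *A window of $j$ isolated wires at time $t$ yields a window of $\lceil j/2\rceil$ isolated wires at time $t+2$.*

*Proof.* At time $t+1$ the window consists of chains of length one or two. Join two of its wires if they form a chain or are compared in layer $t+2$. This graph is a union of two matchings, so it is bipartite. Keep the larger class, and fix each other wire to 0 if it is the bottom of a chain and to 1 otherwise. What remains survives. ∎

No two wires are incomparable at time $d$. So Lemma 2 already gives $V(3)\ge3$, $V(5)\ge5$ and Parberry's bound $V(9)\ge7$.

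### 3.3 First Two Layers

**Lemma 3.** *Let $n=2m-1$. The wires at time 2 can be identified with the $m$ vertices and $m-1$ edges of a graph consisting of one path and some cycles, loops and double edges allowed. Each edge is either* lower *or* upper. *Placing lower edges below their endpoints and upper edges above them gives a window.*

*Proof.* At time 1, join the two outputs of each comparator of layer 1 and the two inputs of each comparator of layer 2. The components are cycles and paths. Orient the path through the channel unused in layer 1 away from that channel, and orient the other components arbitrarily. Each comparator of layer 1 is now traversed from a *tail* to a *head*.

The vertices are the heads and the unused channel. The edges are the tails. The endpoints of a tail are its own head and the preceding vertex. If a path begins with a tail, we let its last head count as the preceding vertex. A tail is lower if it is a min output, and upper otherwise.

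The only constraints at time 1 are those between each tail and its own head, so the stated order is a window at time 1. Layer 2 compares only tails with preceding vertices, so the window survives. ∎

Reflection exchanges lower and upper edges. Reversing the orientation of a cycle of this graph exchanges them within that cycle. So we may assume:

(N) *Every component has at least as many lower edges as upper edges.*

Let $\lambda$ be the number of lower edges. **In a network with this graph we subtract $\lambda$ from all ranks.** Fix the lower edges to 0 and the upper edges to 1. The vertices then have ranks $1,\dots,m$. At each later time this divides the wires into $m$ *core* wires, *lower* wires holding 0, and *upper* wires holding 1.

Consider the Boolean assignments to the window of Lemma 3. A wire has *type* $(a,b)$ if both of the following hold:

- it is 0 on some assignment whose zeros are the lower edges and at most $a$ further wires;
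- it is 1 on some assignment whose ones are the upper edges and at most $b$ further wires.

By Lemma 1, such a wire **carries all ranks from $a$ to $m+1-b$.**

Vertices have type $(1,1)$, lower edges $(0,3)$, and upper edges $(3,0)$. Wires are monotone functions of the assignment. So a comparator on types $(a,b)$ and $(a',b')$ has a min output of type $(\min(a,a'),\,b+b')$ and a max output of type $(a+a',\,\min(b,b'))$.

### 3.4 Third and Fourth Layers

Let $m\le7$. Two vertices compared in layer 3 form a *pair*, with outputs $l_i<h_i$ of types $(1,2)$ and $(2,1)$. An unpaired vertex keeps type $(1,1)$.

An edge is *live* if layer 3 does not compare it with a vertex. When the other edges are fixed as above, a live lower edge moves to a lower wire of type $(0,3)$, its *primary*. A primary belongs to one edge or to two. Two lower edges compared with each other also give a wire of type $(0,6)$. A lower edge that is not live gives a lower wire of type $(0,4)$. The same holds dually for upper edges.

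Suppose at most one vertex $z$ is unpaired. Either input of a pair can be the larger one. So a live lower edge $y$ extends the core at time 3 to a window in one of three ways:

- *parallel* at pair $i$, with $y<l_i$;
- *lateral* at pair $i$, with $y<h_i$ and $y<z$;
- *cross*, with $y<h_i$ and $y<h_j$ for $i\ne j$.

A loop is regarded as parallel at its pair, or as lateral at pair 1 if it is at $z$.

A core wire *absorbs* a non-core wire if layer 4 compares them. We record three facts about time 4.

**(P1)** The max output of a comparator on two $h$-wires has type $(4,1)$. The min output of a comparator on two $l$-wires has type $(1,4)$. Each occurs at most once, and all other core wires have type $(3,3)$.

**(P2)** A lower primary yields a lower wire of type $(0,3)$ if it is not absorbed, $(0,5)$ if it is absorbed by an $l$-wire, and $(0,4)$ if it is absorbed otherwise. Two lower primaries compared with each other yield types $(0,3)$ and $(0,6)$. The dual holds for upper primaries.

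**(P3)** Any $j$ unabsorbed non-core wires of $C_3$ yield at least $\lceil j/2\rceil$ non-core wires of $C_4$.

## 4 Lower Bounds on the Slack

Fix a block $T$. A window is *good* if its median lies in $T$. A *triple* is a window of shape $(1,1,1)$.

All wires of a good triple lie in the cone, so there is no good triple at time $d-1$. A comparator that hits a good triple is a split, since either output can receive the middle value. A comparator on two comparable wires of a window is also a split if each lies in a good triple derived from that window.

**Lemma 4.** *If there is a good triple at time $t$, then $\sigma_t\ge2$. If moreover no two wires are common to all good triples, then $\sigma_t\ge4$.*

*Proof.* A good triple is either hit or survives, so the first claim follows from (1) by downward induction. In the second case, layer $t+1$ either has two splits or lets a good triple survive. ∎

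A *good quadruple* is a set of four wires, any three of which form a good triple. A layer hits all four triples only if it matches the quadruple perfectly.

**Example.** Let $n=7$ and $d=5$, and take the block of rank 2. The four vertices form a good quadruple, so $\sigma_2\ge4$. They lie in $C_2$, and so does a lower edge. This contradicts $|C_2|+\sigma_2\le8$, and hence $V(7)\ge6$.

For a set $W$ of wires at time $t$, let $c_W$ count the splits of layer $t+1$ with both inputs in $W$. Call $W$ *heavy* if $c_W+\sigma_{t+1}\ge4$. By (1), **a heavy set gives $\sigma_t\ge8$.** To prove that $W$ is heavy, it suffices to show that some good triple survives, and that $\sigma_{t+1}\ge4$ whenever $c_W\le1$.

A *fork* is a window of shape $(1,1,1,2)$.

**Lemma 5.** *A good fork at time $t$ is heavy. If $\sigma_t\le9$, then layer $t+1$ has exactly two splits, both inside the fork, and $\sigma_{t+1}=2$.*

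*Proof.* Let $a,b,c$ be the isolated wires and $p<q$ the chain. Fixing one omitted wire to 0 and the other to 1 shows that $\{a,b,c,p\}$ and $\{a,b,c,q\}$ are good quadruples. So every comparator inside the fork is a split. The two quadruples cannot both be matched perfectly, so a good triple survives.

Suppose the fork contains at most one comparator. If one of the quadruples is not hit, then $\sigma_{t+1}\ge4$ by Lemma 4. Otherwise the comparator joins, say, $a$ and $b$. Then $\{a,c,p\}$ with $b=0$ and $\{a,c,q\}$ with $b=1$ survive. They send $a$ to different outputs, so they share only $c$, and again $\sigma_{t+1}\ge4$.

Finally let $\sigma_t\le9$. Then the number of splits plus $\sigma_{t+1}$ is at most 4. With one comparator inside the fork this sum is at least 5. With none, the fork survives and $\sigma_{t+1}\ge8$. So there are two, and the rest follows from $\sigma_{t+1}\ge2$. ∎

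A *fence* is a window on seven wires with the relations $x_1,x_2<f$ and $x_2,x_3<g$ and $p<q$.

**Lemma 6.** *If $|T|=2$, a good fence is heavy.*

*Proof.* Number its ranks $1,\dots,7$. If $T=\{3,4\}$, fixing $f=g=1$ gives a good fork. So let $T=\{4,5\}$. Then $Q=\{x_1,x_2,x_3,q\}$ is a good quadruple, and the following triples are good:
$$\{f,x_3,p\},\quad\{f,x_3,q\},\quad\{g,x_1,p\},\quad\{g,x_1,q\},\quad\{f,g,p\}.$$
If $Q$ is matched perfectly, then by symmetry $q$ is not matched with $x_3$, and $\{f,x_3,q\}$ survives. So some good triple always survives.

Suppose the fence contains at most one split. We may assume there is one and that it lies in $Q$, since otherwise $Q$ survives. Any comparator on two of $f,g,x_1,x_3,p,q$ is a split. If our split joins $x_1$ and $x_3$, take the triples $\{f,x_3,p\}$ and $\{g,x_1,q\}$. Otherwise take $\{f,x_3,p\}$ and $\{g,x_1,p\}$. In either case both survive and then share at most one wire, so Lemma 4 applies. ∎

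A *frame* is a window of shape $(1,2,2,2)$. We write its chains as $l_i<h_i$ and its isolated wire as $z$.

**Lemma 7.** *Let $|T|=2$. Consider a good window that is (a) a frame hit at most twice by the next layer, or (b) of shape $(1,1,1,2,2)$. Then the seven wires to which it moves contain a heavy set.*

*Proof.* Number its ranks $1,\dots,7$. By reflection we may assume $T=\{4,5\}$.

(a) Consider the nine forks consisting of $z$, one whole chain, and one wire from each other chain, these two not both $l$-wires. All nine are good, so by Lemma 5 we may assume that all are hit.

Suppose no comparator that hits the frame involves $z$. If they all join the same two chains, each hits only one of the three forks containing the whole third chain. Otherwise, say, $l_2$ is joined to chain 1 and $h_2$ to chain 3. Then one of the two forks containing chain 1 and $h_2$ is not hit. Both cases are contradictions.

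So $z$ is compared with a wire of chain 1, say. This wire is not $l_1$, because the four forks containing $h_1$ but not $l_1$ have only $z$ and $h_1$ in common. So it is $h_1$. The other comparator hits both forks that contain $l_1$ but not $h_1$, and therefore joins two of $l_1,h_2,h_3$.

If it joins $l_1$ and $h_2$, add the relations $z<h_1$ and $l_1<h_2$. The result is a good fence, which survives, and Lemma 6 applies. The case of $l_1$ and $h_3$ is symmetric.

If it joins $h_2$ and $h_3$, put $u=\min(h_2,h_3)$, $v=\min(z,h_1)$ and $e=\max(z,h_1)$. Then
$$Q=\{l_1,v,u,l_2\}\quad\text{and}\quad Q'=\{l_1,v,u,l_3\}$$
are good quadruples. They cannot both be matched perfectly, so a good triple survives. Fixing $l_1=h_1=0$ shows that the three triples containing $e$ in $U=\{e,u,l_2,l_3\}$ are good.

Every comparator inside $Q$, $Q'$ or $U$ is a split, and these three sets have only $u$ in common. So if their union contains at most one split, one of them contains no comparator. Its good triples survive and have no two wires in common. Hence the union is heavy.

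(b) If a comparator joins two isolated wires, add a relation between them and apply (a). Otherwise consider the three good windows of shape $(1,1,1,1,1)$ that keep one wire of each chain, not both bottoms. If each were hit twice, all four chain wires would be compared with the three isolated wires. So one is hit at most once and yields a good fork. ∎

## 5 Eleven Channels

Suppose $n=11$ and $d=7$. There are six vertices and five edges. Every block satisfies $|C_3|+\sigma_3\le16$ and $|C_4|+\sigma_4\le8$.

**There are three pairs.** Otherwise the core at time 3 has a window of shape $(1,1,2,2)$, and hence forks with medians 3 and 4. All core wires and all primaries carry both ranks. An edge that is not live gives a wire carrying at least one of them. Summed over the two ranks, the five edges therefore contribute at least five wires. So one rank is carried by at least $6+3$ wires, while its block has $\sigma_3\ge8$ by Lemma 5. This is impossible.

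Thus all edges are live, and there are at least three primaries.

**Layer 4 hits the core at least twice.** Otherwise, fixing one wire gives a window of shape $(1,2,2)$ at time 4. It contains two triples with its own median that share just one wire. For the block of this median, $|C_4|\ge5$ and $\sigma_4\ge4$, which is impossible.

So at most two primaries are absorbed. If any is, we reflect if necessary so that a lower one is. Let $T$ be the block of rank 3.

**We have $|C_4|\ge7$.** By (P1), five core wires carry rank 3. This excludes $T=\{3\}$, for which $|C_4|\le4$. If $T=\{3,4\}$, the cone contains all six core wires and a wire from an unabsorbed primary. If $T=\{2,3\}$, the primaries yield two non-core wires of the cone. This follows from (P3) if none is absorbed. Otherwise one comes from an absorbed lower primary, by (P2), and one from an unabsorbed primary.

**There is a good triple at time 4.** The three triples $\{h_i,l_j,l_k\}$, with $i,j,k$ distinct, have median 3. A comparator hits at most one of them. If all are hit, layer 4 matches the core perfectly, each comparator joining an $l$-wire to an $h$-wire. Then nothing is absorbed, we did not reflect, and (N) gives a lower edge $y$.

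If $y$ is parallel at pair $i$, then $\{y,h_j,h_k\}$ with $l_j=l_k=0$ is good and survives. If $y$ is cross below $h_i$ and $h_j$, then $\{y,l_i,h_k\}$ with $l_j=0$ and $\{y,l_j,h_k\}$ with $l_i=0$ are good, and one of them survives.

Hence $|C_4|+\sigma_4\ge7+2$, a contradiction. With Section 2.1 we obtain:

**Theorem 8.** *$V(11)=V(12)=8$.*

## 6 Thirteen Channels

Suppose $n=13$ and $d=8$. There are seven vertices and six edges, and $\lambda\ge3$ by (N). Every block satisfies $|C_4|+\sigma_4\le16$. So it is enough to find **a block with a heavy set at time 4 and $|C_4|\ge9$.**

By (P1), all seven core wires at time 4 carry rank 4, and at least six carry rank 3. By (P2), each lower primary yields its own non-core wire carrying rank 2.

**Lemma 9.** *The block of rank 4 has two ranks. If there are at least two lower primaries, so do the blocks of ranks 2 and 3.*

*Proof.* At time 3 the core wires carry ranks 2, 3 and 4. Lower primaries carry ranks 2 and 3. Rank 4 is carried by every primary and by the non-core wire of every edge that is not live, which makes at least three non-core wires. So each rank in question is carried by nine wires.

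The core at time 3 has forks with medians 3 and 4. A live lower edge gives a fork with median 2, once two vertices including its endpoints, and one more core wire, are fixed to 1. If the block had one rank, Lemma 5 would give $|C_3|=16-\sigma_3\le8$. ∎

**Lemma 10.** *Layer 4 hits any frame on the core wires at least twice, and any window of shape $(1,1,1,2,2)$ on the core wires three times.*

*Proof.* By reflection, let the block of rank 4 be $\{4,5\}$. As $|C_4|\ge7$, we have $\sigma_4\le9$. By Lemma 5, layer 5 has two splits lying inside every good fork at time 4. In particular, no window at time 4 has shape $(1,1,2,2)$ and ranks $2,\dots,7$: its four forks would be good and have only two wires in common.

Suppose a frame is hit at most once. If it is not hit, or the comparator involves some $l_i$, then fixing that $l_i$ to 0 gives the excluded window. Two cases remain.

*The comparator joins $h_1$ and $h_2$.* Let $u$ be its min output. The forks $\{z,l_1,u,l_3,h_3\}$, $\{z,l_2,u,l_3,h_3\}$ and $\{z,l_1,l_2,u,h_3\}$ have median 4. They have only three wires in common, which cannot hold two splits.

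*The comparator joins $z$ and $h_1$.* Let $v<e$ be its outputs. The forks $\{l_1,v,h_2,l_3,h_3\}$ and $\{l_1,v,h_3,l_2,h_2\}$ are good, so the two splits match $\{l_1,v,h_2,h_3\}$ perfectly. The triple $\{e,l_2,l_3\}$, with $l_1=h_1=0$, is good and survives. So does the triple formed by $l_3$, the partner of $h_3$, and one more of $l_1,v,h_2$. Two wires of the latter move to outputs of the splits, and no wire of the former does. So $\sigma_5\ge4$, contrary to Lemma 5.

Now suppose a window of shape $(1,1,1,2,2)$ is hit at most twice. No comparator joins two isolated wires, as that would give a frame hit at most once. By Lemma 2, none of its four windows of shape $(1,1,1,1,1)$ survives. This forces both wires of one chain to be compared with isolated wires. Fixing the bottom of that chain to 0 gives the excluded window. ∎

### 6.1 At Most Two Pairs

If there are at most two pairs, the core at time 3 has a window of shape $(1,1,1,2,2)$. By Lemma 10 at most one core wire absorbs. By Lemma 7 the block of rank 4 has a heavy set. If four non-core wires at time 3 carry rank 4, then (P3) gives $|C_4|\ge9$ and we are done.

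Otherwise layer 3 compares every edge with another of the same kind, so $\lambda$ is 4 or 6. If $\lambda=4$, the maximum of the two upper edges depends on at most eight inputs. It then carries rank $8-\lambda=4$ and is a fourth such wire. So $\lambda=6$, and there are three lower primaries.

These yield two wires carrying rank 3, so we are done if $\{3,4\}$ is a block. Otherwise $\{2,3\}$ is a block, and its cone has at least $6+3$ wires at time 4.

At least four edges have unabsorbed primaries, and three vertices span at most three edges. So we can choose such an edge $y$ and two vertices including its endpoints, in such a way that the other five vertices contain at most one pair. Fix the two vertices to 1. At time 3 we obtain a window on ranks $0,\dots,5$ with isolated wires $y,a,b,c$ and a chain $p<q$.

The windows $\{y,a,b,c,p\}$ and $\{y,a,b,c,q\}$ are good. They cannot both be hit twice, since $y$ is compared with none of their wires. One of them yields a good fork, and we are done.

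### 6.2 Three Pairs

From now on there are three pairs, so the core at time 3 is a frame $F$. A wire of a frame is *matched* if its comparator in layer 4 hits the frame. By Lemma 10, at most three wires of $F$ are unmatched, and only these can absorb.

At most one edge is not live. If $\lambda=3$, every component is balanced, and we reflect if necessary so that all lower edges are live. Then the following holds.

(L) *At least three lower edges are live, and no three vertices span all the live lower edges.*

Indeed, three vertices spanning three edges form a union of cycles. If these were all the live lower edges, the other components would have at most one lower edge among their three, contrary to (N).

In particular there are at least two lower primaries, and Lemma 9 applies.

**Lemma 11.** *At least two non-core wires at time 4 carry rank 3.*

*Proof.* By (P2), we may assume that there are exactly two lower primaries and that they are compared with each other. The max output carries rank 3. So does the min output, if it is 1 on an input with at most $11-\lambda$ ones.

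Say that a live lower edge $y$ *needs* an upper edge if that edge immediately precedes $y$ in the orientation of Lemma 3, or is compared with $y$ in layer 3. To make the primary of $y$ equal to 1, it suffices to put ones at time 1 on $y$, its endpoints, and the edges it needs. There are $6-\lambda$ upper edges. So we succeed if we can choose an edge from each primary so that some upper edge is needed by neither.

Of two edges sharing a primary, at most one needs any given upper edge. If both primaries have two edges, then $\lambda\le5$ and any upper edge will do. Otherwise one primary has a single edge $y$, and $\lambda\le4$. We then succeed unless $\lambda=4$ and $y$ needs both upper edges.

In that case the upper edge preceding $y$ is needed by neither edge of the other primary. So the minimum of those two edges carries rank 3. The other five non-core wires at time 3 have type $(0,4)$ or $(3,0)$, and also carry rank 3. At most three of the six are absorbed, and (P3) applies. ∎

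The next lemma uses a lower edge to shift a frame down by one rank. Let $G$ be any frame at time 3, with median $r$. Let $y$ be a wire fixed to 0 in $G$ that extends it as a parallel, lateral or cross edge.

If $y$ is parallel or lateral at chain $i$, fixing $h_i=1$ gives a frame $G_y$ with median $r-1$. Its new chain is $y<l_i$ or $y<z$. We call $y$ *exceptional* if, in addition, $G$ is hit three times and $h_i$ is unmatched.

If $y$ is cross below $h_i$ and $h_j$, let $k$ be the third index. The following three windows have median $r-1$:
$$W_0=\{y,l_i,l_j,h_k,z\},\qquad W_i=\{y,h_i,l_j,l_k,z\},\qquad W_j=\{y,h_j,l_i,l_k,z\}.$$
Here $l_k=0$ in $W_0$, $l_i=0$ in $W_i$, and $l_j=0$ in $W_j$. The first has shape $(1,1,1,1,1)$, and the other two are forks.

**Lemma 12.** *Suppose $y$ is not exceptional, and layer 4 does not compare it with a wire of $G$ other than one above it. Suppose the block of rank $r-1$ has two ranks. Then, for this block, the wires to which $G$ and $y$ move contain a heavy set.*

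*Proof.* If $y$ is parallel or lateral, then $G_y$ is hit at most twice and Lemma 7 applies.

Let $y$ be cross. We may assume that $W_0$ is hit twice and that $W_i$ and $W_j$ are both hit. Then $\{l_i,l_j,h_k,z\}$ is matched perfectly. If $z$ were matched with $h_k$, then $l_k$ would have to be compared with both $h_i$ and $h_j$. So by symmetry the comparators are $(z,l_j)$, $(l_i,h_k)$ and $(h_j,l_k)$.

Fix $h_j=1$, and add the relations $z<l_j$ and $l_i<h_k$. Together with $l_k<h_k$ and $l_i,y<h_i$, this is a fence with median $r-1$. It survives, and Lemma 6 applies. ∎

### 6.3 The Frame Is Hit Twice

By Lemma 7 the block of rank 4 has a heavy set. So we may assume that its cone contains at most one non-core wire at time 4. By Lemma 11 this block is $\{4,5\}$, and so $T=\{2,3\}$ is a block.

Call a lower primary *lost* if it is absorbed by some $l_k$ and none of its edges has an endpoint in pair $k$. Every other primary yields a non-core wire of type $(0,4)$ or $(5,0)$, which lies in the cone of $\{4,5\}$. This is (P2), except when $l_k$ absorbs an edge with an endpoint in pair $k$. In that case the edge, its endpoints and the pair make up at most four wires. So one of the following holds:

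1. There is no upper primary. Then at least five lower edges are live, and there are at least three lower primaries.
2. There is an upper primary, and all lower primaries are lost.

**For $T$ we have $|C_4|\ge9$.** This is immediate if there are three lower primaries. If there are only two, both are lost. At time 3 the cone also contains an upper primary and a third lower wire, and the remaining unmatched wire cannot absorb both.

**There is a heavy set for $T$.** If some lower primary is not absorbed, apply Lemma 12. Otherwise at most one is not lost, so in both cases at least two are lost. Thus two of the three unmatched wires are $l$-wires. Let $w$ be the third.

If $w$ is an $h$-wire, use (L) to choose a live lower edge $y$ not spanned by $z$ and the pair of $w$. If not, choose $y$ from a lost primary. Either way, the primary of $y$ is lost or is absorbed by an $h$-wire.

If $y$ is parallel or lateral at pair $i$, then $h_i$ is matched. So $F_y$ loses the comparator of $h_i$ and gains at most that of $y$, and Lemma 7 applies.

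Let $y$ be cross below $h_i$ and $h_j$. There are three possibilities.

- Its primary is lost. Then it is absorbed by $l_k$, and one of $l_i,l_j$ is unmatched. So $W_0$ is hit at most once.
- It is absorbed by $h_i$ or $h_j$. Then Lemma 12 applies.
- It is absorbed by $h_k$. If $W_0$ is hit a second time, it is by $(z,l_j)$, say. Then $l_i$ and $l_k$ are unmatched, and $W_j$ survives.

Each possibility gives a heavy set.

### 6.4 The Frame Is Hit Three Times

Now exactly one wire $w$ of $F$ is unmatched.

**Case 1: Lemma 12 applies to some live lower edge.** Then the block $T$ of rank 3 has a heavy set. If $T=\{3,4\}$, Lemma 11 gives $|C_4|\ge9$. So let $T=\{2,3\}$.

The cone contains six core wires and a wire for each lower primary. We may therefore assume that $|C_4|=\sigma_4=8$. Then there are exactly two lower primaries. Also some comparator, say $(h_1,h_2)$, has its max output outside the cone.

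No lower edge is spanned by pair 3 and $z$. Otherwise that edge could be 1 while pairs 1 and 2 are 0. Then $\lambda+3$ zeros would make $\max(h_1,h_2)$ zero, and it would carry rank 3. In particular, no live lower edge is exceptional.

At time 3 the cone has at least four non-core wires: the $\lambda$ lower wires, and an upper primary if $\lambda=3$. If a lower primary were absorbed, or the two were compared with each other, (P2) and (P3) would give three non-core wires in $C_4$. So the lower primaries move to distinct wires $Y,Y'$ of type $(0,3)$.

Apply Lemma 12 to an edge of each. This gives a heavy set avoiding $Y$ and another avoiding $Y'$. Since $\sigma_4=8$, inequality (1) shows that layer 5 compares each of $Y,Y'$ with a wire of the cone, and that neither is in a split. But comparing type $(0,3)$ with type $(3,3)$ is a split for $\{2,3\}$. By (P1), at most one wire of the cone is not of type $(3,3)$. It cannot be the partner of both $Y$ and $Y'$, a contradiction.

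**Case 2: Lemma 12 applies to no live lower edge.** Some lower primary is not absorbed, so an edge $y'$ of it is exceptional. Say $w=h_3$, with $y'$ parallel or lateral at pair 3. By (L), some live lower edge $y$ is not spanned by pair 3 and $z$. It is not exceptional, so its primary is absorbed by $h_3$, and $h_3$ is not above $y$. Thus $y$ has no endpoint in pair 3.

We pass to the frame $G=F_{y'}$, which has median 3 and does not contain $h_3$. The edge $y$ extends $G$ just as it extends $F$, except that it becomes cross if $y$ and $y'$ are both lateral. Layer 4 compares $y$ with no wire of $G$. It is not exceptional for $G$, since the wire $y'$ of $G$ is unmatched and is the bottom of its chain. By Lemma 12, the block of rank 2 has a heavy set.

It remains to find nine wires at time 4 that carry rank 2. The computation behind (P1), applied to $G$, shows that six wires of $G$ do. So do both outputs of the comparator on $y$ and $h_3$, which have types $(0,4)$ and $(2,1)$.

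At time 3 there are $\lambda-2\ge1$ lower wires besides the primaries of $y$ and $y'$, and they all carry rank 2. If one of them is not compared with $y'$, it yields a ninth wire.

Otherwise $\lambda=3$, and there is an upper primary. It is compared with neither a core wire nor a lower wire. It is 0 on an input with at most five zeros: four for one of its edges, and one for any lower edge compared with that edge in layer 3. So it carries rank $5-\lambda=2$, and yields a ninth wire.

Every case has led to a contradiction. With Section 2.1 we obtain:

**Theorem 13.** *$V(13)=V(14)=V(15)=V(16)=9$.*

Ehlers and Müller [7] showed that $V(17)=10$ by a much larger SAT computation. We leave open whether this value, too, can be obtained by hand.
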